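# Short proofs of the tensor cumulant theorem and of the low-degree bounds for tensor PCA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kunisky, Moore and Wein proved that the finite free cumulants of a symmetric tensor form an additive, nearly orthonormal basis of the invariant polynomials. They used this theory to prove a low-degree lower bound for reconstruction in tensor PCA and to locate two testing thresholds. We give short, self-contained proofs of all these results. Near-orthonormality holds because the Gram matrix of the centered cumulants is, up to scaling, the inverse of the nonnegative matrix that expresses moments through cumulants. The reconstruction bound follows from one integration by parts and an induction, with no graphs or cumulants. This second argument also extends the degree range from $O(\sqrt n)$ to $n$, covers even tensor orders, and gives the exact order of the correlation for odd orders.

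## 1. Results

Fix $p\ge2$ and let $n\ge2$. Let $V=\mathrm{Sym}^p(\mathbb R^n)$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the entrywise inner product and norm of tensors. A matrix acts by $Q\cdot T=(Q^\top)^{\otimes p}T$, and $\mathbb E_Q$ is the Haar average over $O(n)$. The Wigner tensor is
$$W=\frac1{\sqrt{p!}}\sum_{\pi\in S_p}g^\pi,$$
where $g\in(\mathbb R^n)^{\otimes p}$ has independent $N(0,1)$ entries and $g^\pi$ is $g$ with its indices permuted. Put $(S,T)=\langle S,T\rangle/p!$. Then $(Z,W)\sim N(0,(Z,Z))$ for $Z\in V$, so $W$ is the standard Gaussian vector for this inner product. In particular, its law is invariant.

A *graph* means an isomorphism class of $p$-regular multigraphs, with loops allowed. A graph $G$ has $d_G$ vertices, $b_G=pd_G/2$ edges, and $a_G$ automorphisms, counted as permutations of half-edges. For a labelling $i:E(G)\to[n]$, let $i(u)$ be the multiset of the $p$ labels at vertex $u$. The moment of $G$ is
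$$m_G(T)=\sum_i\prod_uT_{i(u)},\qquad\text{so that}\qquad m_{G\sqcup H}=m_Gm_H.$$
The *Frobenius pair* $F$ consists of two vertices joined by $p$ edges. It has $m_F(T)=\|T\|^2$ and $a_F=2\,p!$.

Let $\iota$ give the edges of $G$ the distinct labels $1,\dots,b_G$, and define
$$k_G(T)=\mathbb E_Q\prod_u(Q\cdot T)_{\iota(u)},\qquad \kappa_G=\sqrt{n^{b_G}/a_G}\;k_G .$$
The choice of $\iota$ is irrelevant, since permutation matrices are orthogonal. The $\kappa_G$ are the cumulants of [KMW], in the normalization used there for the Gram matrix. The central theorem of that paper is the following.

**Theorem 1** ([KMW, Theorem 1.11]). *Let $D\le\sqrt{n/(2p^2)}$, and consider graphs with at most $D$ vertices.*

1. *$\kappa_\varnothing=1$.*
2. *Each $\kappa_G$ is invariant.*
3. *The $\kappa_G$ form a basis of the invariant polynomials of degree at most $D$.*
4. *The matrix $\mathbb E[\kappa_G(W)\kappa_H(W)]$, restricted to graphs with no component $F$, has spectrum in $[0.88,1.16]$.*
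5. *$\mathbb E\kappa_G(W)=0$ if $G$ has a component other than $F$.*
6. *For nonempty connected $G$, $\ \mathbb E_Q\kappa_G(S+Q\cdot T)=\kappa_G(S)+\kappa_G(T)$.*

The spectral bounds in [KMW] are $1/2$ and $2$. Their statement also asks for mean zero when $G$ is a union of two or more copies of $F$. For these graphs, subtract the mean from $\kappa_G$; this affects none of the other claims. We also prove the spectral bound for the full centered basis, including components $F$, which is the form needed in applications.

The tensor PCA model is $Y=\lambda v^{\otimes p}+W$, where $\lambda\ge0$ and $v$ is uniform on the sphere of radius $\sqrt n$, independently of $W$. For a random tensor $f$, write $\|f\|_2^2=\mathbb E\|f\|^2$. Define
$$c(\ell,d)=\sup\big\{\mathbb E\langle v^{\otimes\ell},f(Y)\rangle:\ \deg f\le d,\ \|f(Y)\|_2\le1\big\},$$
where $f$ is a polynomial with values in $(\mathbb R^n)^{\otimes\ell}$. In the notation of [KMW], $\mathrm{Corr}_{\le D}=c(1,D)$ and $\mathrm{MMSE}_{\le D}=n-c(1,D)^2$.

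**Theorem 2.** *Suppose that $1\le D\le n$ and*
$$\lambda\le\tfrac1{10}(8p)^{-p/4}\,n^{-p/4}D^{-(p-2)/4}.$$
*Then $c(\ell,D)^4\le(4n)^\ell\,\ell!$ for $0\le\ell\le pD$. In particular, $\mathrm{Corr}_{\le D}^2\le2\sqrt n$. For odd $p$, more precisely,*
$$\mathrm{Corr}_{\le D}^2\asymp_p\lambda^2n^{(p+1)/2}.$$

The reconstruction theorem [KMW, Theorem 1.7] gives $\mathrm{Corr}^2_{\le D}=O(\sqrt n)$ at the same signal scale, for odd $p$ and $D\le\sqrt{n/(2p^2)}$. For even $p$, the natural target is $v^{\otimes2}$. Theorem 2 gives $c(2,D)^2\le6n$, compared with $\|v^{\otimes2}\|^2=n^2$.

Finally, for any random tensor $Y$, put
$$\mathrm{Adv}_{\le D}=\sup\{\mathbb Ef(Y):\ \deg f\le D,\ \mathbb Ef(W)^2\le1\}.$$
Set $(\xi,r_*)=(3,n^{3p/2})$ for even $p$, and $(\xi,r_*)=(4,n^p)$ for odd $p$.

**Theorem 3** ([KMW, Theorems 1.6, 1.9, 1.10]; part (a) goes back to [KWB]). *Let $1\le D\le\sqrt{n/(2p^2)}$.*

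*(a) There are $\alpha_p,\beta_p>0$ with the following property for tensor PCA. If $\lambda\le\alpha_pn^{-p/4}D^{-(p-2)/4}$, then $\mathrm{Adv}_{\le D}=O(1)$. If $\lambda\ge\beta_pn^{-p/4}D^{-(p-2)/4}$ and $D\to\infty$, then $\mathrm{Adv}_{\le D}\to\infty$.*

*(b) Let $A\in V$ be random. Suppose that, almost surely, its entries are bounded by $C$ in absolute value, its entries with a repeated index vanish, and $\|A\|^2=n^p$. Let $\Gamma$ be an independent $n\times n$ matrix of independent $N(0,1/n)$ entries. Let $Y=r^{-1/2}\sum_{j=1}^rX_j$, where the $X_j$ are independent copies of $\Gamma\cdot A$. There is a constant $\alpha_{p,C}$ such that $\mathrm{Adv}_{\le D}=O(1)$ whenever $r\ge\alpha_{p,C}\,r_*$. If the entries of $A$ with distinct indices all equal one positive number and $r=o(r_*)$, then $\mathrm{Adv}_{\le\xi}\to\infty$.*

### Previous proofs and what is new

**The cumulant theorem.** The proof in [KMW] invokes Brauer's theorem and expands cumulants using the Weingarten function. It computes Gaussian covariances of distinct-index graph sums, with separate treatment of loops, parallel edges and Frobenius pairs. It then bounds the spectrum of the Weingarten matrix and compresses that matrix to graphs. I know of no other proof.

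Here the expansions and covariance computations are replaced by one Gaussian exponential identity, equation (5). As in [KMW], the last step is diagonal dominance. Generating cumulants by an orbital integral is a known device: see Lacroix and Zuber [LZ] for matrices, and Collins, Gurau and Lionni [CGL] for tensor orbital integrals. Lemma 4 is a case of Weyl's first fundamental theorem [W], and we include its proof.

**Reconstruction.** The proof in [KMW] builds a second cumulant theory for graphs with an open edge and applies the Jensen argument of Schramm and Wein [SW]. It then inverts a triangular matrix by counting chains, and sums over graphs according to their component sizes. Later work treats priors with independent coordinates:

- Fu and Sohn [FS] reach the same signal scale using the cumulant bound of [SW]. At that scale, an additional hypothesis limits $D$ to a small power of $n$.
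- Tsirkas, Wang and Zadik [TWZ] treat the Gaussian prior through the Franz–Parisi potential, for $D=o(\sqrt n/\log^2n)$, with losses polynomial in $D$ and $\log n$.
- For $p=2$, Fu, Jones, Sohn and Wein [FJSW] obtain sharp constants up to degree $o(n)$ by a recursive graph expansion. Our constants are not sharp.

Our proof is the three-term recursion (8). Its ingredients are standard; Lemma 5(b), for example, comes from the usual $L^2$ estimate for the Gaussian divergence [N, §1.3]. To my knowledge, the recursion and the resulting extensions of the theorem of [KMW] are new.

**Testing.** Theorem 3 follows the strategy of [KMW], with the exponential formula replacing the enumeration by component sizes. De and Kunisky [DK] use cumulant generating functions for a different, non-invariant Wishart model.

No result of these papers is used below. Sections 2 and 3 are independent of each other.

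## 2. Proof of Theorem 1

Claims 1 and 2 are immediate from the definition. Every graph under consideration has $b\le pD/2\le\sqrt{n/8}$ edges.

### Means and additivity

By invariance, $\mathbb Ek_G(W)=\mathbb E\prod_uW_{\iota(u)}$. Two distinct vertices have the same multiset of labels only if they form a component $F$. Any vertex outside such components therefore contributes a centered factor independent of all the others. This proves claim 5.

If $Q,R$ are independent Haar matrices, so are $Q,RQ$. Expanding the product over vertices gives
$$\mathbb E_Rk_G(S+R\cdot T)=\sum_{U}\Big(\mathbb E_Q\prod_{u\in U}(Q\cdot S)_{\iota(u)}\Big)\Big(\mathbb E_Q\prod_{u\notin U}(Q\cdot T)_{\iota(u)}\Big),$$
where $U$ ranges over sets of vertices. If an edge leaves $U$, its label occurs exactly once in the first product. Changing the sign of that column of $Q$ shows that the term vanishes. For connected $G$, only the empty and full sets remain. This proves claim 6.

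### Pairings and the basis property

Split $[pd]$ into $d$ blocks of size $p$, and suppose $pd=2b$. A pairing $\mu$ of $[2b]$ defines a graph $G(\mu)$ whose vertices are the blocks. Graphs are the orbits of pairings under the group $S_p\wr S_d$ of permutations that map blocks to blocks. Thus $G$ arises from exactly $p!^d\,d!/a_G$ pairings.

Let $w_\mu\in(\mathbb R^n)^{\otimes2b}$ be the indicator of the index tuples that are constant on each pair. It is a tensor product of identity matrices, so it is invariant. Also $m_{G(\mu)}(T)=\langle w_\mu,T^{\otimes d}\rangle$. Let $i_\mu$ be a tuple giving the pairs of $\mu$ the labels $1,\dots,b$. Then $(w_\nu)_{i_\mu}=\delta_{\mu\nu}$, so the $w_\mu$ are linearly independent.

**Lemma 4.** *If $n\ge b$, every invariant $C\in(\mathbb R^n)^{\otimes2b}$ equals $\sum_\mu C_{i_\mu}w_\mu$.*

*Proof.* Subtracting this sum, we may assume that all $C_{i_\mu}$ vanish. By sign changes, $C_i=0$ whenever some label occurs an odd number of times in $i$. By coordinate permutations, $C_i=0$ whenever every label in $i$ occurs exactly twice.

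Suppose $C\ne0$, and choose a nonzero entry $C_i$ with as many distinct labels as possible. Some label $x$ occurs at least four times. Fewer than $b$ labels are then used, so some label $y$ is unused. Obtain $j$ from $i$ by changing one $x$ to $y$. Differentiating the invariance of the entry $C_j$ under rotations in the $(x,y)$-plane gives
$$C_i=\sum_{j'}C_{j'},$$
where $j'$ is obtained from $j$ by changing one more $x$ to $y$. Every $j'$ has more distinct labels than $i$, so the right side is zero, a contradiction. ∎

Applying the lemma to $\mathbb E_Q(Q\cdot T)^{\otimes d}$ gives
$$\mathbb E_Q(Q\cdot T)^{\otimes d}=\sum_\nu k_{G(\nu)}(T)\,w_\nu.\tag{1}$$
For odd $pd$ both sides vanish, the left one because $-I\in O(n)$.

The homogeneous parts of an invariant polynomial are invariant. Each has the form $\langle C,T^{\otimes d}\rangle=\langle C,\mathbb E_Q(Q\cdot T)^{\otimes d}\rangle$. By (1), the $k_G$ therefore span the invariant polynomials of degree at most $D$.

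By polarization, a homogeneous polynomial of degree $d$ on $V$ has a unique coefficient tensor that is symmetric under $S_p\wr S_d$. For $m_G$, this tensor is the average of $w_\mu$ over the orbit $G(\mu)=G$. These averages are linearly independent, so the $m_G$ are linearly independent invariants. The spanning family $(k_G)$ has the same cardinality, so it is a basis. This proves claim 3.

### The Gram matrix

We contract (1) in two ways. First, contract it with $w_\mu$ for a fixed $\mu$ with $G(\mu)=G$. This gives the moment–cumulant formula
$$m_G=\sum_{H:\,d_H=d_G}B_{GH}\,k_H,\qquad B_{GH}=\sum_{\nu:\,G(\nu)=H}\langle w_\mu,w_\nu\rangle.\tag{2}$$
The change-of-basis matrix $B$ is block diagonal, with one block for each $d$.

Second, contract (1) with $Z^{\otimes d}/(p!^d\,d!)$, for $Z\in V$, and sum over $d$:
$$\mathbb E_Qe^{(Z,Q\cdot T)}\equiv\sum_Gk_G(T)\frac{m_G(Z)}{a_G}.\tag{3}$$
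Here $\equiv$ means equality of power series in $Z$ through degree $D$.

Multiply (3) by $e^{-(Z,Z)/2}=e^{-m_F(Z)/a_F}$, and define the *centered cumulants* $k_G^c$ by
$$\Psi_T(Z):=\mathbb E_Qe^{(Z,Q\cdot T)-(Z,Z)/2}\equiv\sum_Gk^c_G(T)\frac{m_G(Z)}{a_G}.\tag{4}$$
Since $m_Fm_H=m_{F\sqcup H}$, the difference $k^c_G-k_G$ is a combination of cumulants of graphs obtained from $G$ by deleting at least one component $F$. Hence the $k_G^c$ also form a basis, and $k_G^c=k_G$ if $G$ has no component $F$. Let $M$ be the Gram matrix, under $W$, of all the polynomials $\sqrt{n^{b_G}/a_G}\,k_G^c$. The matrix in claim 4 is a principal submatrix of $M$, so it suffices to bound the spectrum of $M$.

Since $W$ is standard Gaussian,
$$\mathbb E_W\big[e^{(Z,W)-(Z,Z)/2}\,e^{(T,W)-(T,T)/2}\big]=e^{(Z,T)}.$$
Averaging over independent rotations of $Z$ and $T$ gives
$$\mathbb E_W[\Psi_W(Z)\Psi_W(T)]=\mathbb E_Qe^{(Z,Q\cdot T)}.\tag{5}$$
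Expand through degree $D$ in each of $Z$ and $T$, using (3) and (4). Comparing coefficients of $m_G(Z)$ yields
$$k_G(T)=\sum_H\mathbb E[k^c_G(W)k^c_H(W)]\,\frac{m_H(T)}{a_H}.$$
This is the inverse of (2). Therefore $\mathbb E[k_G^c(W)k_H^c(W)]=(B^{-1})_{GH}\,a_H$. So $M$ is block diagonal, and on the block of graphs with $b$ edges,
$$M_{GH}=a_G^{-1/2}\,(n^bB^{-1})_{GH}\,a_H^{1/2}.$$
On this block, $M^{-1}$ is thus similar to $n^{-b}B$.

The entries of $B$ are nonnegative, and $B_{GG}\ge\|w_\mu\|^2=n^b$. For $x\sim N(0,I_n)$, Lemma 4 gives $\mathbb Ex^{\otimes2b}=\sum_\nu w_\nu$. Hence every row of $n^{-b}B$ sums to
$$\rho_b:=n^{-b}\,\mathbb E\|x\|^{2b}=\prod_{j=0}^{b-1}\Big(1+\frac{2j}n\Big)\le e^{b^2/n}\le e^{1/8}.$$
The matrix $n^{-b}B-I$ is therefore nonnegative with row sums $\rho_b-1$, so its eigenvalues have modulus at most $e^{1/8}-1$. The spectrum of the symmetric matrix $M$ consequently lies in
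$$\big[e^{-1/8},\,(2-e^{1/8})^{-1}\big]\subset[0.88,1.16].$$
This proves claim 4. ∎

## 3. Proof of Theorem 2

Capital letters denote index tuples, and $v_L$ is the product of the coordinates of $v$ indexed by $L$. For $i\in[n]$ and $J\in[n]^{p-1}$, write $\partial_{iJ}=\partial/\partial g_{iJ}$. For a polynomial $f(g)$ with values in tensors of order $\ell\ge1$, define
$$(\nabla f)_{iJL}=\partial_{iJ}f_L,\qquad(\operatorname{div}f)_{JL}=\sum_i\partial_{iJ}f_{iL},\qquad(\operatorname{tr}f)_L=\sum_if_{iiL}.$$
These tensors have orders $\ell+p$, $\ell+p-2$ and $\ell-2$. When $\ell=1$, all terms coming from the trace are omitted.

**Lemma 5.** *If $f$ has degree at most $d$ and takes symmetric values, then*

*(a) $\|\nabla f\|_2^2\le d\,\|f\|_2^2$;*

*(b) $\|\operatorname{div}f\|_2^2\le(n+d)\|f\|_2^2$;*

*(c) $(\ell-1)\|\operatorname{tr}f\|_2^2\le(n+\ell-2)\|f\|_2^2$.*

*Proof.* The Gaussian adjoint of $\partial_{iJ}$ is $\partial_{iJ}^*=g_{iJ}-\partial_{iJ}$.

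(a) The self-adjoint operator $\sum\partial_{iJ}^*\partial_{iJ}$ multiplies each monomial by its degree, up to terms of lower degree. Its eigenvalues on polynomials of degree at most $d$ are therefore at most $d$. Apply this to each entry of $f$.

(b) Fix $L$, and put $h_J=\sum_i\partial_{iJ}f_{iL}$ and $z_i=\sum_J\partial_{iJ}^*h_J$. Then $\|h\|_2^2=\sum_i\mathbb E[f_{iL}z_i]$. The relation $\partial_{iJ}\partial_{iK}^*=\delta_{JK}+\partial_{iK}^*\partial_{iJ}$ gives
$$\mathbb Ez_i^2=\|h\|_2^2+\sum_{J,K}\mathbb E[(\partial_{iK}h_J)(\partial_{iJ}h_K)]\le\|h\|_2^2+\sum_{J,K}\mathbb E(\partial_{iK}h_J)^2.$$
Summing over $i$ and applying (a) to each $h_J$ gives $\|z\|_2^2\le(n+d)\|h\|_2^2$. By Cauchy–Schwarz, $\|h\|_2^2\le(n+d)\sum_i\mathbb Ef_{iL}^2$. Now sum over $L$.

(c) This holds pointwise. Put $t=\operatorname{tr}f$. For $2\le s\le\ell$, let $t^{(s)}$ be the tensor product of the identity matrix in positions $1,s$ with $t$ in the other positions. By symmetry, $\langle f,t^{(s)}\rangle=\|t\|^2$. Also $\langle t^{(s)},t^{(s')}\rangle$ equals $n\|t\|^2$ if $s=s'$, and $\|t\|^2$ otherwise. Cauchy–Schwarz for $f$ and $\sum_st^{(s)}$ gives
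$$(\ell-1)^2\|t\|^4\le\|f\|^2\,(\ell-1)(n+\ell-2)\|t\|^2.\qquad∎$$

### The recursion

Let $f=f(Y)$ have degree at most $d\le n$, with values in tensors of order $\ell\ge1$. In bounding $c(\ell,d)$, we may take these values to be symmetric. Indeed, symmetrization preserves $\langle v^{\otimes\ell},f\rangle$ and does not increase $\|f\|$.

For fixed $v$, the function $f(Y)$ is a polynomial in $g$. So Lemma 5 holds conditionally on $v$, and hence also after averaging over $v$. Since
$$Y=\frac1{\sqrt{p!}}\sum_\pi\Big(g+\frac\lambda{\sqrt{p!}}v^{\otimes p}\Big)^\pi,$$
each $\partial_{iJ}f$ is again a polynomial in $Y$, of degree at most $d-1$, and is symmetric in the $p$ indices $iJ$. The chain rule gives
$$\frac{\partial f}{\partial v_i}=\tau\sum_Jv_J\,\partial_{iJ}f,\qquad\tau:=\frac{p\lambda}{\sqrt{p!}}\le\sqrt2\,\lambda.$$

Rotation invariance of $v$ gives $\mathbb E[(v_j\partial_{v_i}-v_i\partial_{v_j})\phi]=0$ for every polynomial $\phi$. Take $\phi=v_jh_i$, sum over $i,j$, and use $\|v\|^2=n$. We obtain the integration by parts formula on the sphere, for any polynomial vector field $h$:
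$$(n-1)\,\mathbb E\langle v,h\rangle=n\,\mathbb E\sum_i\partial_{v_i}h_i-\mathbb E\sum_{i,j}v_iv_j\,\partial_{v_j}h_i.\tag{6}$$

Apply this, with $g$ fixed, to $h_i=\sum_Lv_Lf_{iL}(Y)$. We have $\langle v,h\rangle=\langle v^{\otimes\ell},f\rangle$, and the product rule gives
$$\sum_i\partial_{v_i}h_i=(\ell-1)\langle v^{\otimes(\ell-2)},\operatorname{tr}f\rangle+\tau\langle v^{\otimes(\ell+p-2)},\operatorname{div}f\rangle,$$
$$\sum_{i,j}v_iv_j\,\partial_{v_j}h_i=(\ell-1)\langle v^{\otimes\ell},f\rangle+\tau\langle v^{\otimes(\ell+p)},\nabla f\rangle.$$
After averaging over $g$, formula (6) becomes
$$\begin{aligned}(n+\ell-2)\,\mathbb E\langle v^{\otimes\ell},f\rangle={}&n(\ell-1)\,\mathbb E\langle v^{\otimes(\ell-2)},\operatorname{tr}f\rangle\\&+n\tau\,\mathbb E\langle v^{\otimes(\ell+p-2)},\operatorname{div}f\rangle-\tau\,\mathbb E\langle v^{\otimes(\ell+p)},\nabla f\rangle.\end{aligned}\tag{7}$$

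Each term on the right correlates a tensor power of $v$ with a polynomial in $Y$. Set $c(\cdot,-1)=0$. The definition of $c$ and Lemma 5 give
$$\begin{aligned}(n+\ell-2)\,c(\ell,d)\le{}&n\sqrt{(\ell-1)(n+\ell-2)}\;c(\ell-2,d)\\&+n\tau\sqrt{n+d}\;c(\ell+p-2,d-1)+\tau\sqrt d\;c(\ell+p,d-1).\end{aligned}$$
The factor $n+\ell-2$ is at least $n/2$, and is at least $n$ when the first term is present. Using $d\le n$ and $\tau\le\sqrt2\lambda$, we conclude that
$$c(\ell,d)\le\sqrt{n(\ell-1)}\;c(\ell-2,d)+4\lambda\sqrt n\,\Big[c(\ell+p-2,d-1)+\frac{c(\ell+p,d-1)}n\Big].\tag{8}$$

### Solving the recursion

Put $U_\ell=((4n)^\ell\ell!)^{1/4}$. We claim that
$$c(\ell,d)\le U_\ell\qquad\text{whenever }0\le d\le D\text{ and }\ell+pd\le2pD.$$
Use induction on $d$ and, for fixed $d$, on $\ell$. For $\ell=0$ we have $c(0,d)=1=U_0$. Let $\ell\ge1$.

The first term of (8), if present, is at most $U_\ell/2$, because $U_\ell/U_{\ell-2}\ge2\sqrt{n(\ell-1)}$.

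The second term vanishes if $d=0$. Otherwise the induction hypothesis applies to both of its parts, and $\ell+p\le2pD$. For $j\le2pD$ we have $U_j/U_{j-1}\le(8pnD)^{1/4}$. Hence the second term is at most
$$4\lambda\sqrt n\,(8pnD)^{(p-2)/4}\big(1+\sqrt{8pD/n}\big)U_\ell\le5(8p)^{p/4}\,\lambda\,n^{p/4}D^{(p-2)/4}\,U_\ell\le\frac{U_\ell}2.$$
Here we used $D\le n$ and $\sqrt{8p}\ge4$. This proves the claim. Taking $d=D$ gives the main bound of Theorem 2.

### The exact order for odd $p$

Applying (8) once more, with $\ell=1$, gives
$$c(1,D)\le4\lambda\sqrt n\,(U_{p-1}+U_{p+1}/n)=O_p(\lambda n^{(p+1)/4}).$$
For the converse, write $p=2q+1$ and use the linear estimator discussed in [KMW],
$$f_i(Y)=\sum_{j_1,\dots,j_q}Y_{ij_1j_1\cdots j_qj_q}.$$
We have $f(Y)=\lambda n^qv+f(W)$. Each $f_i$ has a coefficient tensor of squared norm $n^q$, so $\|f(W)\|_2^2\le p!\,n^{q+1}$. Since $\lambda^2n^q\le1$,
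$$c(1,D)^2\ge\frac{\lambda^2n^{2q+2}}{\lambda^2n^{2q+1}+p!\,n^{q+1}}\ge\frac{\lambda^2n^{(p+1)/2}}{1+p!}.\qquad∎$$

## 4. Proof of Theorem 3

In both models the law of $Y$ is invariant. Averaging $f$ over rotations preserves $\mathbb Ef(Y)$ and, by Jensen's inequality, does not increase $\mathbb Ef(W)^2$. We may therefore expand $f$ in centered cumulants. Put $\gamma_G=\mathbb Ek_G^c(Y)$. The spectral bound on $M$ and equation (4) give
$$\mathrm{Adv}_{\le D}^2\asymp\sum_{d_G\le D}\frac{n^{b_G}\gamma_G^2}{a_G},\qquad\mathbb Ee^{(Z,Y)-(Z,Z)/2}\equiv\sum_G\gamma_G\frac{m_G(Z)}{a_G}.\tag{9}$$
In this section, expectations of power series are taken term by term.

Let $s_d=\sum_{d_G=d}1/a_G$. This is zero if $pd$ is odd. If $pd$ is even and $d\ge1$, counting pairings and applying Stirling's formula gives
$$s_d=\frac{(pd-1)!!}{p!^d\,d!},\qquad s_d^{1/d}\asymp_pd^{(p-2)/2}.\tag{10}$$

**(a)** Integrating out $W$ turns the series in (9) into $\mathbb Ee^{(Z,\lambda v^{\otimes p})}$. For a graph with $d$ vertices and $b$ edges, (3) then gives
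$$\gamma_G=\lambda^d\,\mathbb E[v_1^2\cdots v_b^2]=\lambda^d/\rho_b.$$
The last equality follows by writing a standard Gaussian vector as its length times an independent direction. Since $1\le\rho_b\le e^{1/8}$,
$$\mathrm{Adv}_{\le D}^2\asymp\sum_{d\le D}(\lambda^2n^{p/2})^ds_d.$$
Under the first hypothesis, with $\alpha_p$ small, (10) bounds the $d$th term by $2^{-d}$. Under the second, with $\beta_p$ large, the term with even $d\in\{D-1,D\}$ is at least $2^d$.

**(b)** Let $K$ range over nonempty connected graphs. If $G$ has $j_K$ components of type $K$, then $a_G=\prod_Ka_K^{j_K}j_K!$. This gives the exponential formula
$$\sum_G\frac1{a_G}\prod_Kx_K^{j_K}=\exp\Big(\sum_K\frac{x_K}{a_K}\Big).\tag{11}$$

Condition on $A$ and put $X=\Gamma\cdot A$, which has an invariant law. Each of the first $b_G$ columns of $\Gamma$ occurs exactly twice in $\prod_uX_{\iota(u)}$. These columns are independent with covariance $I/n$, so
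$$\mathbb E_\Gamma k_G(X)=n^{-b_G}m_G(A)=:t_G(A).$$
This quantity is multiplicative over components. By (3) and (11),
$$\mathbb E_\Gamma e^{(Z,X)}\equiv\exp\Big(\sum_Kt_K(A)\frac{m_K(Z)}{a_K}\Big).$$

The hypotheses on $A$ give $|t_K|\le C^{d_K}$ and $t_F=1$, and $t_K=0$ if $K$ has a loop. The term $K=F$ in the exponent is exactly $(Z,Z)/2$. Every other connected loopless graph has at least $\xi$ vertices.

Now replace $Z$ by $Z/\sqrt r$, multiply the series of the $r$ independent summands, and divide by $e^{(Z,Z)/2}$. By (9) and (11), $\gamma_G=0$ if $G$ has a component with fewer than $\xi$ vertices. Otherwise, with $A_1,\dots,A_r$ independent copies of $A$,
$$\gamma_G=\mathbb E\prod_{\text{components }K\text{ of }G}\Big(r^{-d_K/2}\sum_{j=1}^rt_K(A_j)\Big).\tag{12}$$
Each factor has absolute value at most $r(C/\sqrt r)^{d_K}$. Equations (9)–(11) therefore give
$$\mathrm{Adv}_{\le D}^2\lesssim\exp\Big(r^2\sum_{d=\xi}^D\Big(\frac{C^2n^{p/2}}r\Big)^ds_d\Big)\le\exp\Big(r^2\sum_{d=\xi}^D\big(x\,d^{(p-2)/2}\big)^d\Big),$$
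where $x=C'n^{p/2}/r$ and $C'$ depends only on $p$ and $C$.

The ratio of consecutive terms in the last sum is at most $x(eD)^{(p-2)/2}$. This is at most $1/2$ when $\alpha_{p,C}$ is large, since $D\le n$ and $r\ge\alpha_{p,C}\,n^p$. The exponent is thus
$$O(r^{2-\xi}n^{p\xi/2})=O\big((r_*/r)^{\xi-2}\big)=O(1).$$

For the converse, take a connected loopless graph $K$ on $\xi$ vertices. For even $p$, use a triangle with edge multiplicities $p/2$. For odd $p$, use a four-cycle with multiplicities alternately $1$ and $p-1$. The common nonzero entry of $A$ is at least $1$, because $\|A\|^2=n^p$. Counting only labellings with distinct labels gives $t_K(A)\ge1-o(1)$. By (12), $\gamma_K=r^{1-\xi/2}t_K(A)$, so the single term $K$ in (9) gives
$$\mathrm{Adv}_{\le\xi}^2\gtrsim_p(r_*/r)^{\xi-2}\to\infty.\qquad∎$$
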